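\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{dom.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\rigdim}{rig.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\res}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Rigidity dimensions of representation-finite self-injective algebras}
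\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rigidity dimension of an algebra is the supremum of the dominant dimensions of those endomorphism algebras of generator-cogenerators which have finite global dimension. We determine it, by a closed formula, for every representation-finite self-injective algebra over an algebraically closed field. The main tool is a criterion for finite global dimension in terms of projections along exceptional objects in a derived category of Dynkin type. In particular, we obtain the rigidity dimensions of all self-injective Nakayama algebras.
\end{abstract}

\section{Introduction}

A finite dimensional algebra $\Lambda$ can be resolved by an algebra of finite global dimension, namely by the endomorphism algebra of a suitable generator-cogenerator. The larger the dominant dimension of the resolving algebra is, the more homological information it shares with $\Lambda$. This led Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} to the {\em rigidity dimension}
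$$\rigdim\Lambda:=\sup\left\{\domdim\End_{\Lambda}(M)\ \left|\begin{array}{l}
M\mbox{ is a generator-cogenerator and}\\
\gldim\End_{\Lambda}(M)<\infty\end{array}\right.\right\}.$$
By a theorem of M\"uller \cite{Mu}, $\domdim\End_\Lambda(M)=\rd(M)+2$, where the rigidity degree $\rd(M)$ is the number of consecutive degrees $1,2,\dots$ in which $M$ has no self-extensions.

For representation-finite self-injective algebras, Hu and Yin \cite{HY1} computed the rigidity degrees of all indecomposable modules. This bounds the rigidity dimension from above, and they showed that the bound is attained for some families of types $A$ and $E_7$. Further families of types $A$ and $D$ in which a higher cluster tilting module attains this bound were found by Bin, Han and Hu \cite{BHH}. In general the bound is far from sharp, since it ignores the condition on the global dimension. Hu and Yin \cite{HY2} overcame this for the self-injective Nakayama algebras whose Loewy length is at least the number of simple modules. Some symmetric algebras, notably Hochschild extensions of hereditary algebras of Dynkin type, had been treated before; see \cite{CX} and the account in the introduction of \cite{HY2}.

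We settle the problem for all representation-finite self-injective algebras. Such an algebra has a type $(\Delta,u,s)$, where $\Delta$ is a Dynkin diagram. If $h$ is the Coxeter number of $\Delta$ and $n=u(h-1)$, then its stable Auslander-Reiten quiver is $\Z\Delta/\langle\tau^n\phi\rangle$, where $\phi$ has order $s$ and fixes a vertex. We write $\res{x}_m$ for the integer in $\{1,\dots,m\}$ congruent to $x$ modulo $m$.

\begin{Theo}\label{main}
Let $\Lambda$ be a connected, non-semisimple, representation-finite self-injective algebra of type $(\Delta,u,s)$ over an algebraically closed field, and let $n=u(h-1)$. Then
$$\rigdim\Lambda=2+\left\lfloor\frac{2(nR-1)}{h}\right\rfloor,$$
where $R$ is the rational number in Table \ref{tab-main}.
\end{Theo}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|l|l}
\hline
$\Delta$ & $h$ & $R$ & notation\\
\hline
$A_{m-1}$ & $m$ & $\max\{1,(m-1)/e\}$ & $e=\res{(s-1)m/2-n}_m$\\
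\hline
$D_{m+1}$, $s\leq2$ & $2m$ & $(m+1)/\rho$ if $\rho\mid m$; \ $\lceil m/\rho\rceil$ otherwise & $\rho=\res{n+m(n+s-1)}_{2m}$\\
$D_4$, $s=3$ & $6$ & $1$ if $n\equiv2 \pmod 3$; \ $2$ otherwise & \\
\hline
$E_6$ & $12$ & $\max\{1,\ 2/\res{-\rho}_3,\ 3/\res{-\rho}_4\}$ & $\rho=n+6(s-1)$\\
$E_7$ & $18$ & $2$ if $n\equiv2\pmod 9$; & \\
 & & $\max\{1,7/\res{7n}_9\}$ otherwise & \\
$E_8$ & $30$ & $\max\{1,\ 2/\res{-n}_3,\ 4/\res{-n}_5\}$ & \\
\hline
\end{tabular}
\caption{\label{tab-main}The number $R$}
\end{table}

Thus, although the rigidity degrees in \cite{HY1} depend on the whole Euclidean algorithm, the rigidity dimension depends only on its first step.

As in \cite{DI,BHH}, we lift modules to periodic families in the derived category of $\Delta$. We show that finiteness of the global dimension amounts to the vanishing of a product of mutation functors in the sense of Bondal \cite{Bo}. In type $A$ these functors lead to monotone maps of a circle, in the spirit of Gustafson's method for Nakayama algebras \cite{Gu}. In type $E$ we deform their action on the Grothendieck group. The deformation is a form of the Burau representation on dual braid generators, and the idea of controlling degrees in it by exceptional sequences is close to \cite{LQ,BQ}. No results on braid groups are needed.

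Section \ref{sec-pre} fixes the notation and translates rigidity into a statement on exceptional sequences. Section \ref{sec-proj} contains the criterion for finite global dimension and a general construction of rigid families. Theorem \ref{main} is proved for types $A$, $D$ and $E$ in Sections \ref{sec-A}, \ref{sec-D} and \ref{sec-E}. Section \ref{sec-app} gives special cases and an example.

\section{Preliminaries}\label{sec-pre}

We fix an algebraically closed field $\Bbbk$ and an algebra $\Lambda$ as in Theorem \ref{main}, and let $\ell$ be the number of vertices of $\Delta$. For the classification of types we refer to \cite{Ri,As}. The number $u$ is an integer, except in type $A$ with $s=1$ and in the types $(D_{3v},u,1)$ with $v\geq2$ and $3u\in\Z$.

The {\em rigidity degree} $\rd(M)$ of a module $M$ is the supremum of the integers $r\geq0$ such that $\Ext^d_\Lambda(M,M)=0$ for $1\leq d\leq r$. We use the following classical facts.

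\begin{Theo}[\cite{Mu,Au}]\label{classical}
Let $M$ be a $\Lambda$-module and $\Gamma=\End_\Lambda(\Lambda\oplus M)$. Then $\domdim\Gamma=\rd(M)+2$. Moreover, $\gldim\Gamma<\infty$ if and only if, for every module, repeatedly taking the kernel of a minimal right $\add(\Lambda\oplus M)$-approximation leads to zero.
\end{Theo}

Taking for $M$ the sum of all indecomposable modules, we get $\rigdim\Lambda\geq2$.

Non-standard algebras occur only in the types $(D_{3v},1/3,1)$. These types are treated directly in Lemma \ref{nonstandard}, and everywhere else we assume that $\Lambda$ is standard. Let $\cD$ be the bounded derived category of a path algebra of type $\Delta$. Then there are a triangle autoequivalence $F$ of $\cD$, acting as $\tau^n\phi$ on the Auslander-Reiten quiver $\Z\Delta$, and a dense triangle functor $\pi$ from $\cD$ to the stable module category of $\Lambda$. The functor $\pi$ identifies the $F$-orbits of indecomposable objects with the indecomposable non-projective modules, and induces isomorphisms
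$$\bigoplus_{j\in\Z}\Hom(X,F^jY)\cong\underline{\Hom}_\Lambda(\pi X,\pi Y).$$
Indeed, $\Lambda$ is an orbit algebra of the repetitive algebra of a tilted algebra of type $\Delta$, and $\pi$ comes from the push-down functor; see \cite{Ga,Ha,Sk}.

We give the indecomposable objects of $\cD$ integer {\em positions} such that $\pos X=\pos Y+1$ for every arrow $X\to Y$ of $\Z\Delta$. The functors $\tau$, $[-1]$ and $F$ increase positions by $2$, $h$ and $2n$. A non-zero map between non-isomorphic indecomposable objects strictly decreases the position. Applying this also to the Serre dual, we obtain for indecomposable $X$ and $Y$
\begin{equation}\label{range}
\Hom(X,Y[d])\neq0\quad\Longrightarrow\quad(d-1)h+2\leq\pos Y-\pos X\leq dh.
\end{equation}
So $\Hom^\bullet(X,Y):=\bigoplus_d\Hom(X,Y[d])$ is concentrated in at most one degree. We write $X\perp Y$ if it vanishes. This is equivalent to $\chi(X,Y)=0$, where $\chi$ is the Euler form on $V:=K_0(\cD)\otimes\mathbb{Q}$.

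A sequence $X_1,\dots,X_t$ of indecomposable objects is {\em exceptional} if $X_i\perp X_j$ for $i<j$. Its classes are then linearly independent, so $t\leq\ell$. Every thick subcategory $\cW$ of $\cD$ satisfies $\cW={}^\perp(\cW^\perp)$; see \cite{Br,IT}. Hence an indecomposable object lies in $\cW$ if and only if its class lies in the span of the classes of $\cW$. In particular, an exceptional sequence of length $\ell$ generates $\cD$.

\begin{Def}
A {\em family} is a non-empty $F$-stable set $\cM$ of isomorphism classes of indecomposable objects of $\cD$. We list it as $(M_i)_{i\in\Z}$, with weakly increasing positions and $M_{i+p}=FM_i$, and put $M=\pi(M_1\oplus\dots\oplus M_p)$. The family is {\em resolving} if $\gldim\End_\Lambda(\Lambda\oplus M)<\infty$. Its {\em width} is
$$w=\frac{\rd(M)h+2}{2n}.$$
\end{Def}

The width is finite, because some power of $F$ acts on objects as a negative shift.

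\begin{Lem}\label{window}
Let $\cM$ be a family and let $r\geq0$.

$(1)$ $\rd(M)\geq r$ if and only if $X\perp Y$ for all $X,Y\in\cM$ with $0<\pos Y-\pos X\leq rh$.

$(2)$ The members of $\cM$ whose positions lie among $2nw$ consecutive integers form an exceptional sequence. In particular, $M_i,\dots,M_{i+p}$ is exceptional if $w>1$.

$(3)$ If $X\in\cM$, $j\geq1$ and $X\not\perp F^jX$, then $w\leq j$.

$(4)$ $w\leq\ell/p$.
\end{Lem}

\begin{proof}
We have $\Ext^d_\Lambda(M,M)=0$ if and only if $\Hom(X,Y[d])=0$ for all $X,Y\in\cM$. Now (1) and (2) follow from (\ref{range}), and (3) follows from (2). A set of $2nw$ consecutive positions contains on average $pw$ members of $\cM$, so (2) also gives (4).
\end{proof}

Put $r_0:=\lfloor2(nR-1)/h\rfloor$. By Theorem \ref{classical}, Theorem \ref{main} is equivalent to the following two assertions.
\begin{itemize}
\item[(U)] Every resolving family has $w\leq R$.
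\item[(L)] Some resolving family has $\rd(M)\geq r_0$.
\end{itemize}
Assertion (L) is clear when $r_0=0$.

\section{Global dimension and projections}\label{sec-proj}

\subsection{A criterion for finite global dimension}

For a family $\cM$ and an object $Y$, let $L_iY$ be the cone of the evaluation map
$$\bigoplus_d\Hom(M_i[d],Y)\otimes M_i[d]\longrightarrow Y.$$
Thus $L_i$ is the projection onto $M_i^\perp$. If $M_a,\dots,M_b$ is exceptional and generates the thick subcategory $\cW$, then $L_b\cdots L_a$ takes values in $\cW^\perp$, and therefore annihilates $\cW$.

\begin{Prop}\label{criterion}
A family is resolving if and only if $L_b\cdots L_a$ annihilates $\cD$ for some $a\leq b$. In particular, the classes of a resolving family span $V$, and a family is resolving if $\ell$ consecutive members form an exceptional sequence.
\end{Prop}

By periodicity, the condition then holds for every $a$ and all sufficiently large $b$.

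\begin{proof}
For $I\subseteq\Z$, let $\Omega_IY$ be the cocone of a minimal right $\add\{M_i\mid i\in I\}$-approximation of $Y$. The functor $\pi$ preserves approximations, and the kernel of an $\add(\Lambda\oplus M)$-approximation is stably the cocone of an $\add M$-approximation. By Theorem \ref{classical}, $\cM$ is resolving if and only if every object is annihilated by a power of $\Omega_\Z$.

By (\ref{range}), for $i<j$ we have
\begin{equation}\label{directed}
\Hom(M_i,M_j[d])=0\quad(d\leq0),\qquad\Hom(M_j,M_i[d])=0\quad(d\geq1).
\end{equation}
Let $C_{i,d}Y$ be the cone of $\Hom(M_i[d],Y)\otimes M_i[d]\to Y$. We make three observations, each using the octahedral axiom.

(i) If $i<j$ and $d>d'$, then $C_{i,d}C_{j,d'}Y\cong C_{j,d'}C_{i,d}Y$. Indeed, by (\ref{directed}) there are no morphisms of degree $0$ or $1$ between $M_i[d]$ and $M_j[d']$ in either direction. So both objects are the cone of the sum of the two evaluation maps.

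(ii) $C_{b,d}\cdots C_{a,d}(Y[d])\cong(\Omega_{[a,b]}Y)[d+1]$. Indeed, $\Hom(M_j,M_i[1])=0$ for $i<j$. So the step $C_{j,d}$ adds to the map constructed so far a basis of the maps $M_j\to Y$ modulo those factoring through $M_a,\dots,M_{j-1}$. The result is the minimal approximation.

(iii) If $\Hom(M_i[d],Y)=0$ for $d<0$, then $C_{i,J-1}\cdots C_{i,0}Y\cong L_iY$ for large $J$. This holds because $\Hom^\bullet(M_i,M_i)=\Bbbk$.

Let $X$ be indecomposable with $\pos X\leq\pos M_a$. Apply to $X$ the operations $C_{i,d}$ with $a\leq i\leq b$ and $0\leq d<J$, in an order refining the product order on the pairs $(i,d)$. By (i), the result does not depend on this order. By (ii), it is $(\Omega_{[a,b]}^JX)[J]$. By (\ref{range}) and (\ref{directed}), the hypothesis of (iii) holds for $Y=L_{i-1}\cdots L_aX$, so for large $J$ the result is also $L_b\cdots L_aX$. If the result is zero, it remains zero when $b$ or $J$ is increased, since the smaller rectangle may be applied first. For fixed $J$ we have $\Omega^J_{[a,b]}X=\Omega^J_{[a,\infty)}X$ when $b$ is large. Consequently
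\begin{equation}\label{compare}
\Omega^J_{[a,\infty)}X=0\mbox{ for some }J\quad\Longleftrightarrow\quad L_b\cdots L_aX=0\mbox{ for some }b.
\end{equation}

Let $\cD_{\geq c}$ consist of the objects whose indecomposable summands have positions at least $c$. It is closed under extensions and under $[-1]$, and it receives no non-zero maps from indecomposable objects of position less than $c$.

Suppose that some product $L_b\cdots L_a$ vanishes. Given an indecomposable $X$, we may take for $a$ the least index with $\pos M_a\geq\pos X$. All objects $\Omega^J_{[a,\infty)}X$ lie in $\cD_{\geq\pos X}$, so they coincide with $\Omega_\Z^JX$. By (\ref{compare}), they eventually vanish.

Conversely, let $\cM$ be resolving, and fix $a$ with $\pos M_{a-1}<\pos M_a=:c$. The operation $\Omega_{[a,\infty)}$ sends $\cD_{\geq c'}$ into $\cD_{\geq\min\{c,c'+h\}}$, and agrees with $\Omega_\Z$ on $\cD_{\geq c}$. So every object is annihilated by one of its powers. Up to shift there are only finitely many indecomposable objects, and (\ref{compare}) shows that some $L_b\cdots L_a$ annihilates all of them.
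\end{proof}

\subsection{Families from helices}

Let $b,e$ be positive integers. A {\em helix of type $(b,e)$} is a sequence $(\cW_i)_{i\in\Z}$ of thick subcategories such that $\cW_1,\dots,\cW_b$ generate $\cD$ and
$$\cW_j\subseteq\cW_i^\perp\quad(0<j-i<b),\qquad\tau\cW_i=\cW_{i+b},\qquad F\cW_i=\cW_{i+e}.$$

\begin{Prop}\label{helix}
If there is a helix of type $(b,e)$ and $2n\geq e(h-1)$, then some resolving family has $\rd(M)\geq r:=\lfloor2(nb/e-1)/h\rfloor$.
\end{Prop}

\begin{proof}
Put $\theta_i=\lfloor2ni/e\rfloor$. Then $\theta_{i+1}-\theta_i\geq h-1$ and $\theta_{i+b}-\theta_i\geq rh+2$. The objects with positions in $(\theta_i-h,\theta_i]$ form the module category $\cH_i$ of a bipartite orientation of $\Delta$. The category $\cW_i\cap\cH_i$ is closed under kernels, cokernels and extensions, and is equivalent to the module category of a hereditary algebra \cite{Br,IT}. Let $T_i$ be the set of its indecomposable projective objects. Then $T_i$ generates $\cW_i$, and
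\begin{equation}\label{projective}
\Hom(Y,Z)=0\quad\mbox{for $Y\in T_i$ and indecomposable $Z\in\cW_i$ with }\pos Z\leq\theta_i-h.
\end{equation}
We have $FT_i=T_{i+e}$, and no position in $T_i$ exceeds a position in $T_{i+1}$. So $\cM=\bigcup T_i$ is a family, which we list block by block. Its members in $T_1,\dots,T_b$ form an exceptional sequence generating $\cD$. Hence $\cM$ is resolving.

Let $X\in T_i$, $Y\in T_j$ and $1\leq d\leq r$. We show that $\Hom(X,Y[d])=0$. For $j<i$ this follows from (\ref{range}), for $j=i$ from (\ref{projective}), and for $0<j-i<b$ from orthogonality. For $j=i+b$, the space is dual to $\Hom(Y,\tau X[1-d])$. This vanishes by (\ref{projective}), since $\tau X[1-d]$ lies in $\cW_j$ and has position at most $\theta_i+2+(r-1)h\leq\theta_j-h$. For $j>i+b$ we have $\pos Y-\pos X\geq\theta_{j-1}-\theta_i>rh$, and (\ref{range}) applies.
\end{proof}

\begin{Koro}\label{Rone}
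Assertion {\rm(L)} holds whenever $R=1$.
\end{Koro}

\begin{proof}
If $r_0\geq1$, then $2n>h$, and we use the helix $\cW_i=\cD$ of type $(1,1)$.
\end{proof}

The next lemma reflects the familiar description of $D_4$, $E_6$ and $E_8$ as $A_2\otimes A_{c-1}$ with $c=3,4,5$.

\begin{Lem}\label{grid}
Let $\ell=2(c-1)$. Suppose that there are indecomposable objects $X_v$, indexed by $v\in\Z/3\times\Z/c$, such that $\tau X_v=X_{v+(1,1)}$ and $FX_v=X_{v+(\rho_1,\rho_2)}$ up to shift, and such that $X_v\perp X_{v'}$ unless $v'-v\in\{0,1\}\times\{0,1\}$. Then there are helices of types $(2,\res{-\rho_1}_3)$ and $(c-1,\res{-\rho_2}_c)$.
\end{Lem}

\begin{proof}
Let $\cW_i$ be generated by the $X_v$ whose first, respectively second, coordinate is $-i$. The conditions on orthogonality, $\tau$ and $F$ are immediate. The objects $X_{(-i,-j)}$ with $1\leq i\leq2$ and $1\leq j\leq c-1$, ordered lexicographically, form an exceptional sequence of length $\ell$. So they generate $\cD$.
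\end{proof}

\section{Rigidity dimensions: type $A$}\label{sec-A}

In this section $\Delta=A_{m-1}$, $e=\res{(s-1)m/2-n}_m$ and $R=\max\{1,(m-1)/e\}$.

\begin{Theo}\label{theo-A}
Assertions {\rm(U)} and {\rm(L)} hold in type $A$.
\end{Theo}

We label the indecomposable objects by the pairs of integers $(a,b)$ with $a<b<a+m$. They correspond to the uniserial modules with composition factors $a,\dots,b-1$ over the universal cover of a self-injective Nakayama algebra of Loewy length $m$. We have $\pos(a,b)=a+b$, $\tau(a,b)=(a+1,b+1)$, $(a,b)[-1]=(b,a+m)$, and
\begin{equation}\label{homA}
\Hom((a,b),(x,y))\neq0\quad\Longleftrightarrow\quad x\leq a<y\leq b<x+m.
\end{equation}
In this case the space is one-dimensional, and there is a triangle
\begin{equation}\label{triangleA}
(a,x+m)\oplus(y,b)\longrightarrow(a,b)\longrightarrow(x,y)\longrightarrow,
\end{equation}
where pairs of length $0$ or $m$ denote zero.

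Up to shift, $(a,b)$ is determined by its {\em chord} $\{a,b\}\subseteq\Z/m$. By (\ref{homA}), $(a,b)\not\perp Y$ if and only if exactly one endpoint of the chord of $Y$ lies in $(a,b]$ modulo $m$. For $s=2$ we have $\phi(a,b)=(b-m/2,a+m/2)$. So in both cases $F$ rotates chords by $-e$, and comparing positions gives
$$F(a,b)=(a-e,b-e)[-P],\qquad P:=2(n+e)/m\in\Z.$$

\subsection{The upper bound}

The {\em short side} of a chord $\{a,b\}$ with $0<b-a<m/2$ is the subset $(a,b]$ of $\Z/m$.

\begin{Lem}\label{cover}
If no chord in an exceptional sequence is a diameter, then the short sides of these chords do not cover $\Z/m$.
\end{Lem}

\begin{proof}
A later chord has both or none of its endpoints in the short side of an earlier one. As two short sides cannot cover $\Z/m$, any two of them are nested or disjoint. If they cover $\Z/m$, the maximal ones form a partition into at least three intervals. Let $(a,b]$ be the maximal one which occurs first, and let $(b,c]$ be its neighbour in the partition. The later chord $\{b,c\}$ has exactly one endpoint in $(a,b]$, a contradiction.
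\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo-A}, assertion (U)}]
Let $\cM$ be resolving with $w>1$. Then $X\perp FX$ for all $X\in\cM$. So $e\neq m$, and no chord of $\cM$ is a diameter. Let $I_i\subseteq\Z$ be the preimage of the short side of $M_i$, and define
$$f_i:\Z\to\Z,\qquad f_i(x)=\max\{y\leq x\mid y\notin I_i\}.$$
This map commutes with translation by $m$, and $f_{i+p}(x-e)=f_i(x)-e$.

If $Y$ has the chord $\{x,y\}$ and $f_i(x)\not\equiv f_i(y)\pmod m$, then $L_iY$ has a summand with the chord $\{f_i(x),f_i(y)\}$. This is trivial if neither endpoint lies in $I_i$, and it follows from (\ref{triangleA}) if exactly one does. The hypothesis excludes the case that both do. By Proposition \ref{criterion}, some iterate of the map $x\mapsto f_p\cdots f_1(x)+e$ is therefore constant modulo $m$. Hence this map fixes some integer $x_0$ modulo $m$.

Put $x_i=f_i(x_{i-1})$ for $i\geq1$. This sequence is weakly decreasing, and $x_{i+p}=x_i-e'$ for some $e'\equiv e\pmod m$. Thus $e'\geq e$. For an integer $y\leq x_0$, let $i(y)$ be the index $i$ with $x_i<y\leq x_{i-1}$, and put $\theta(y)=\pos M_{i(y)}$. Then $y\in I_{i(y)}$ and $\theta(y-e')=\theta(y)+2n$.

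The short sides of $M_{i(y)},M_{i(y-1)},\dots,M_{i(y-m+1)}$ cover $\Z/m$. By Lemmas \ref{cover} and \ref{window}(2),
$$\theta(y-m+1)-\theta(y)\geq2nw.$$
Summing over $e'$ consecutive values of $y$ gives $2n(m-1)\geq2nwe'$. So $w\leq(m-1)/e$.
\end{proof}

\subsection{The lower bound}

For $E\subseteq\Z/m$, let $\cE(E)$ be the thick subcategory of objects $Y$ with $(z-1,z)\perp Y$ for all $z$ whose residue is not in $E$. Its indecomposable objects are those with both endpoints in $E$.

Let $y'\leq y<y'+m$. The sequence $(y',y),(y'+1,y),\dots,(y-1,y)$ is exceptional, and generates the same thick subcategory as the objects $(z-1,z)$ with $y'<z\leq y$. The product of its projections sends $\cE(E)$ both into $\cE(E\cup[y',y])$ and into the right orthogonal of the sequence. Hence it sends
\begin{equation}\label{sweep}
\cE(E)\quad\mbox{into}\quad\cE\big((E\setminus(y',y])\cup\{y'\}\big).
\end{equation}

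\begin{proof}[{\bf Proof of Theorem \ref{theo-A}, assertion (L)}]
We may assume that $e<m$ and $r_0\geq1$. Then
$$N:=r_0+2=\lfloor P(m-1)/e\rfloor\geq3.$$
Put $y_j=-\lfloor je/P\rfloor$, so that $y_{j+P}=y_j-e$ and $y_j-y_{j+N}\leq m-1$. Define
$$B_j=\{(a,y_j)[-j]\mid y_{j+1}\leq a<y_j\},\qquad\cM=\bigcup_{j\in\Z}B_j.$$
Then $FB_j=B_{j+P}$. The steps $\delta_j=y_j-y_{j+1}$ differ from each other by at most one, so $2\delta_j+\delta_{j+1}\leq\delta_j+\delta_{j+1}+\delta_{j+2}+1\leq m$. The positions in $B_j$ fill the interval $[y_j+y_{j+1}+jm,\ 2y_j-1+jm]$. It follows that $B_j$ precedes $B_{j'}$ for $j<j'$.

By (\ref{sweep}), the projections belonging to $B_0,\dots,B_{j-1}$ send $\cD$ into $\cE(E)$, where $E$ consists of $y_j$ and the residues outside $(y_j,y_0]$. For large $j$ this is a single point, and $\cE(E)=0$. So $\cM$ is resolving.

Let $X=(a,y_j)[-j]$ and $Y=(a',y_{j'})[-j']$ lie in $\cM$, and let $\Hom(X,Y[d])\neq0$ with $d\geq1$. Then $j'\geq j$, and we must show that $d\geq N-1$.

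Suppose first that $d=j'-j-2t$ with $t\in\Z$. By (\ref{homA}), $a<y_{j'}+tm\leq y_j$. If $t\leq0$, this forces $j'=j$ and $t=0$, contrary to $d\geq1$. So $t\geq1$. From $y_j-y_{j'}\geq tm$ we get $j'-j\geq tN+1$, whence $d\geq t(N-2)+1\geq N-1$.

Suppose now that $d=j'-j+1-2t$. By (\ref{homA}), $a'+tm\leq y_j<y_{j'}+tm$. So $t\geq1$ and $y_j-y_{j'+1}\geq tm$. Hence $j'+1-j\geq tN+1$, and again $d\geq N-1$.
\end{proof}

\section{Rigidity dimensions: type $D$}\label{sec-D}

In this section $\Delta=D_{m+1}$ with $m\geq3$, so that $h=2m$ and $r_0=\lfloor(nR-1)/m\rfloor$.

\begin{Theo}\label{theo-D}
Theorem \ref{main} holds in type $D$.
\end{Theo}

We call the vertices and objects in the two $\tau$-orbits at the ends of the short branches of $\Delta$ {\em fork} vertices and objects. We first deal with the types which contain non-standard algebras.

\begin{Lem}\label{nonstandard}
Every algebra of type $(D_{3v},1/3,1)$ has rigidity dimension $2$, as asserted in Theorem \ref{main}.
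\end{Lem}

\begin{proof}
Here $m=3v-1$, $n=2v-1$ and $\rho=n+m$, so $R=1$ and $r_0=0$. Assign $1\in\Z/2$ to the modules at fork vertices, and $0$ to all other indecomposable modules. This function is additive on Auslander-Reiten sequences. These sequences generate the relations of the Grothendieck group of a representation-finite algebra \cite{Bu}, so the function is additive on all exact sequences. By Theorem \ref{classical}, if $\End_\Lambda(\Lambda\oplus M)$ has finite global dimension, then $M$ has a summand at a fork vertex. Such a summand has rigidity degree $0$ by \cite[Theorem 5.1]{HY1}, since $m\geq n$.
\end{proof}

In all other types we have $n\geq m$. We distinguish the cases $s\leq2$ and $s=3$.

\subsection{Case I: $s\leq2$}

We label the non-fork objects by pairs $(a,b)$ with $a<b<a+m$, and the fork objects by $S(x,\varepsilon)$ with $x\in\Z$ and $\varepsilon\in\Z/2$. Their positions are $a+b$ and $2x-m$, and
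$$\tau(a,b)=(a+1,b+1),\qquad\tau S(x,\varepsilon)=S(x+1,\varepsilon+1).$$
The space $V$ has a basis $v_1,\dots,v_m,v_*$ such that, with the convention $v_{x+m}=-v_x$, the classes of $(a,b)$ and $S(x,\varepsilon)$ are $v_b-v_a$ and $v_x-(-1)^\varepsilon v_*$. The Euler form is given by
$$\chi(v_x,v_y)=\tfrac12\quad(0\leq x-y<m),\qquad\chi(v_*,v_*)=\tfrac12,\qquad\chi(v_x,v_*)=\chi(v_*,v_x)=0.$$
Indeed, this form satisfies Serre duality and its symmetrization is the standard form on the root lattice, and these two properties determine $\chi$.

We write $S_y$ for any fork object $S(x,\varepsilon)$ with $x+m\varepsilon\equiv y\pmod{2m}$. Its class is $\pm(v_y-v_*)$. Up to a global sign, $F$ sends $v_x$ to $v_{x+\rho}$ and fixes $v_*$, where $\rho=\res{n+m(n+s-1)}_{2m}$. The formula for $\chi$ gives the following rules.
\begin{itemize}
\item[(a)] $S_y\perp S_{y'}$ if and only if $y'-y\in\{1,\dots,m\}$ modulo $2m$.
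\item[(b)] $(a,b)\perp S_y$ if and only if $y\notin(a,b]+m\Z$, and $S_y\perp(a,b)$ if and only if $y\notin[a,b)+m\Z$.
\item[(c)] $(a,b)\perp(x,y)$ if $x,y\notin(a,b]+m\Z$, and also if $a<x<y\leq b$.
\end{itemize}
Define $\cE(E)$ for $E\subseteq\Z/m$ as in type $A$. Its indecomposable objects are the $(a,b)$ with $a,b\in E$ and the $S_y$ with $y\in E$, modulo $m$. The proof of (\ref{sweep}) remains valid.

\begin{proof}[{\bf Proof of Theorem \ref{theo-D}, Case I}]
(U) A resolving family spans $V$, so it contains a fork object. By (a) and Lemma \ref{window}(3), $w\leq\lfloor m/\rho\rfloor+1$. This equals $R$ unless $\rho\mid m$.

Let $\rho\mid m$. If $\cM$ contains a non-fork object $X$, then $F^{m/\rho}X$ is a shift of $X$, and $w\leq m/\rho$. Otherwise every residue modulo $m$ must occur as the index $y$ of some $S_y\in\cM$. Then $p\geq\rho$, and $w\leq(m+1)/\rho$ by Lemma \ref{window}(4).

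(L) For $\rho>m$ we use Corollary \ref{Rone}. Suppose that $\rho\mid m$, and write $n=\rho+mP$ with $P\geq0$. Then $r_0=1+\lfloor(m+1)P/\rho\rfloor$. Let $M_i$ be the object $S_i$ whose first coordinate is $x=i+m\lfloor iP/\rho\rfloor$. These objects form a family with $p=\rho$. By (a), any $m+1$ consecutive members form an exceptional sequence, so the family is resolving. If $j-i\geq m+1$, then $\pos M_j-\pos M_i\geq2mr_0+2$. So $\rd(M)\geq r_0$ by Lemma \ref{window}(1).

Finally, let $m=q\rho+t$ with $q\geq1$ and $0<t<\rho$, and put $e=\rho-t$. Then $R=q+1$ and $nR\equiv e\pmod m$, so that $r_0h=2nR-2e$. Let
$$B_0=\big(S(0,0),\,(-t,0),\,(-t+1,0),\,\dots,\,(-1,0)\big),\qquad B_j=F^jB_0,\qquad\cM=\bigcup_jB_j.$$
The positions in $B_0$ increase and lie in $[-m,-1]$, so $B_j$ precedes $B_{j+1}$. For $1\leq j\leq q$ we have $0<j\rho-t<j\rho\leq m-t$. By (a)--(c), the concatenation of $B_0,\dots,B_q$ is therefore exceptional.

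To prove $\rd(M)\geq r_0$, let $X,Y\in B_0$ and $j\geq q+1$ with $X\not\perp F^jY$. We need $2nj+\pos Y-\pos X>2nR-2e$. This is clear if $j>q+1$ or $X=S(0,0)$. Let $j=q+1$ and $X=(a,0)$. We have $j\rho\equiv e\pmod m$ and $e\notin(a,0]+m\Z$. By (b) and (c), $Y=(a',0)$ with $a'+e\in(a,0]+m\Z$. As $a'+e>-m$, this gives $\pos Y-\pos X=a'-a>-e$, as required.

It remains to show that $\cM$ is resolving. Define subsets of $\Z/m$ by
$$E_j^*=\{j\rho,\dots,(j+q-1)\rho\},\qquad E_0=\Z/m,\qquad E_{j+1}=\big(E_j\setminus(j\rho-t,j\rho]\big)\cup E^*_{j+1}.$$
The first projection of $B_j$ sends $\cE(E_j)$ into $\cE(E_j\cup\{j\rho\})$. Since $j\rho-t\equiv(j+q)\rho\pmod m$, it follows from (\ref{sweep}) that the whole block $B_j$ sends $\cE(E_j)$ into $\cE(E_{j+1})$. Moreover,
$$E_{j+1}\setminus E_{j+1}^*\subseteq(E_j\setminus E_j^*)\setminus(j\rho-t,j\rho].$$
For $j=0,q,2q,\dots$ the removed intervals are $(-t,0],(-2t,-t],\dots$, and they cover $\Z/m$. So $E_j=E_j^*$ for large $j$.

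The span of $B_j,\dots,B_{j+q}$ contains $v_{i\rho}-v_*$ for $j\leq i\leq j+q$, and also $v_{j\rho}-v_{j\rho-t}=v_{j\rho}+v_{(j+q)\rho}$. Hence it contains $v_*$ and all these $v_{i\rho}$. Thus $\cE(E_j^*)$ lies in the thick subcategory generated by the exceptional sequence $B_j,\dots,B_{j+q}$, and is annihilated by its projections.
\end{proof}

\subsection{Case II: $s=3$}

\begin{proof}[{\bf Proof of Theorem \ref{theo-D}, Case II}]
Here $\Delta=D_4$, $n=5u$, and $[-1]$ acts as $\tau^3$. Let $X$ belong to an outer $\tau$-orbit. The objects in the outer orbits with a non-zero map to $X$ are $X$, $\tau\phi^{\pm1}X$ and $\tau^2X$. By Serre duality, $X\not\perp\tau^i\phi^jX$ if and only if $(i,j)$ is $(0,0)$, $(1,0)$ or $(2,\pm1)$ modulo $3$. So the objects $X_{(i+j,i-j)}=\tau^i\phi^jX$ satisfy the hypothesis of Lemma \ref{grid}, with $c=3$ and $(\rho_1,\rho_2)=(n+1,n-1)$. If $n\not\equiv2\pmod3$, we get a helix of type $(2,1)$. Now (L) follows from Proposition \ref{helix} and Corollary \ref{Rone}.

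For (U), let $\cM$ be resolving with $w>1$. An object $Z$ in the central orbit has $Z\not\perp\tau^iZ$ for all $i$, so $\cM$ lies in the outer orbits. Also $n\not\equiv2\pmod3$, since otherwise $(\rho_1,\rho_2)=(0,1)$ and $X\not\perp FX$. An $F$-orbit has only three classes up to sign, and these do not span $V$. So $p\geq2$ and $w\leq2$.
\end{proof}

\section{Rigidity dimensions: type $E$}\label{sec-E}

We label $E_\ell$ as a path $1,2,\dots,\ell-1$, with the vertex $\ell$ attached to $\ell-3$.

\begin{Theo}\label{theo-E}
Assertions {\rm(U)} and {\rm(L)} hold in type $E$.
\end{Theo}

Let $\nu$ denote the action on $V$ of the Serre functor $\tau[1]$, so that $\chi(v,v')=\chi(v',\nu v)$. It is the negative of a Coxeter transformation. For $\ell=6,7,8$, its order is $12$, $9$, $15$, and its characteristic polynomial is $\Phi_6\Phi_{12}$, $\Phi_1\Phi_9$, $\Phi_{15}$, where $\Phi_i$ is the cyclotomic polynomial. The functor $F$ acts as $\pm\nu^\rho$, where $\rho=n+6(s-1)$. We read $\rho$ modulo the order of $\nu$.

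For $X$ in the $\tau$-orbit of the vertex $t$, let $N_t$ be the set of residues $d$ with $X\perp\tau^dX$. Knitting the Hom-hammocks on $\Z\Delta$ gives Table \ref{tab-N}; the sets not listed there are empty.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l}
\hline
$E_6$ (mod $12$) & $N_1=N_5=\{2,3,5,6,7,8,10,11\}$,\quad $N_2=N_4=\{6,7\}$,\quad $N_6=\{2,5,8,11\}$\\
\hline
$E_7$ (mod $9$) & $N_1=\{2,3,4,6,7,8\}$,\quad $N_2=\{3,7\}$,\quad $N_6=\{2,3,5,7,8\}$,\quad $N_7=\{2,8\}$\\
\hline
$E_8$ (mod $15$) & $N_1=\{2,3,4,5,7,8,9,11,12,13,14\}$,\quad $N_2=\{3,4,8,12,13\}$,\\
 & $N_7=\{2,3,5,8,11,13,14\}$,\quad $N_8=\{2,14\}$\\
\hline
\end{tabular}
\caption{\label{tab-N}Orthogonality within a $\tau$-orbit}
\end{table}

The same hammocks give the following values. Let $\alpha$ be the class of an object in the orbit of $1$, and put $g(d)=\chi(\nu^d\alpha,\alpha)$. The non-zero values of $g$ are
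\begin{equation}\label{gvalues}
E_7:\ g(0)=g(4)=g(8)=1;\qquad E_8:\ g(0)=g(14)=1,\quad g(5)=g(9)=-1.
\end{equation}
For a class $\gamma$ in the orbit of $6$ in $E_7$, the non-zero values of $\chi(\nu^d\gamma,\gamma)$ are $1,-1,-1,1$, at $d=0,3,5,8$.

\subsection{The lower bound}

\begin{proof}[{\bf Proof of Theorem \ref{theo-E}, assertion (L)}]
By Corollary \ref{Rone} we may assume that $R>1$. The inequality required in Proposition \ref{helix} reads $2u\geq e$. Let $X$ lie in the orbit of $1$.

For $E_6$ and $E_8$, put $c=4$ and $c=5$ respectively. The complement of $N_1$ in $\Z/3c=\Z/3\times\Z/c$ is $\{0,1\}\times\{0,1\}$. So Lemma \ref{grid} applies to the objects $\tau^dX$, and gives a helix of type $(b,e)$ with $b/e=R$. Either $e\leq2$, or $\Delta=E_8$ and $e=3$. In the latter case $u\equiv3\pmod5$. So $2u\geq e$ always holds.

For $E_7$, let $\cW_i$ be generated by $\tau^{4i}X$. Since $4,8,\dots,24$ lie in $N_1$ modulo $9$, this is a helix of type $(7,e)$ with $e=\res{7n}_9=\res{2u}_9\leq2u$. This settles all cases except $n\equiv2\pmod9$.

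In that case $R=2$. Put $\alpha_y=\nu^{4y}\alpha$ and $\gamma_y=\alpha_y-\alpha_{y+1}$ for $y\in\Z/9$. Up to sign, $F$ increases $y$ by $5$. By (\ref{gvalues}), $\chi(\gamma_y,\gamma_y)=1$, so $\gamma_y$ is the class of an indecomposable object. Also by (\ref{gvalues}), the numbers
$$\chi(\alpha_y,\alpha_{y+d}),\qquad\chi(\alpha_y,\gamma_{y+d}),\qquad\chi(\gamma_y,\alpha_{y+d}),\qquad\chi(\gamma_y,\gamma_{y+d})$$
are non-zero exactly for $d$ in $\{0,7,8\}$, $\{0,6\}$, $\{1,7\}$, $\{0,1,6,7\}$, respectively.

Choose $Y$ of class $\pm\gamma_2$ with $\pos X<\pos Y\leq\pos X+h$. Let $\cM$ consist of the objects $X_j=F^jX$ and $Y_j=F^jY$, of classes $\pm\alpha_{5j}$ and $\pm\gamma_{5j+2}$. They alternate in the order of positions, and
$$X_i\perp X_{i+j},\quad Y_i\perp X_{i+j}\quad(1\leq j\leq4),\qquad X_i\perp Y_i,\quad X_i\perp Y_{i+1},\quad Y_i\perp Y_{i+1},\quad X_{i+1}\perp X_i.$$
So any four consecutive members form an exceptional sequence. Members further apart differ in position by at least $4n\geq r_0h+2$. Hence $\rd(M)\geq r_0$.

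The sequence $X_0,Y_0,X_1,Y_1,X_2,X_3,X_4$ is exceptional of length $7$. So the projections along its first five terms send $\cD$ into the thick subcategory generated by $X_3$ and $X_4$. As these two objects are orthogonal in both directions, this subcategory consists of direct sums of their shifts. The next four members of $\cM$ are $Y_2,X_3,Y_3,X_4$. Their projections annihilate both objects, because $Y_2\perp X_3\oplus X_4$ and $X_3\oplus Y_3\perp X_4$. Thus $\cM$ is resolving.
\end{proof}

\subsection{A polynomial attached to a resolving family}

Let $\cM$ be resolving. Let $\mu_i$ be the class of $M_i$ up to sign, chosen such that $\mu_{i+p}=\nu^\rho\mu_i$. For a variable $z$, put
$$B_z(v,v')=\chi(v,v')-z\chi(v',v),\qquad T_i(z)v=v-B_z(\mu_i,v)\mu_i,$$
$$Q(z)=\nu^{-\rho}T_p(z)\cdots T_1(z),\qquad f(x,z)=\det(x-Q(z))=\sum a_{k,i}\,x^{\ell-k}z^i\in\Z[x,z].$$

\begin{Lem}\label{poly}
The following hold.

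$(1)$ $Q(0)$ is nilpotent, and $p$ is at least the multiplicity of each eigenvalue of $\nu^\rho$.

$(2)$ $a_{0,0}=1$ and $a_{\ell-k,p-i}=(-1)^\ell a_{k,i}$. If $a_{k,i}\neq0$ and $(k,i)\neq(0,0),(\ell,p)$, then
$$0<i\leq k/w\quad\mbox{and}\quad0<p-i\leq(\ell-k)/w.$$

$(3)$ $f(z^\rho,z)=0$ for every eigenvalue $z$ of $\nu$.

$(4)$ $Q(-1)$ lies in the Weyl group, up to sign.

$(5)$ We have
$$\tr\nu^{-\rho}+\sum_{t\geq1}\ \sum_{1\leq j_1<\dots<j_t\leq p}(-1)^t\chi(\mu_{j_2},\mu_{j_1})\cdots\chi(\mu_{j_t},\mu_{j_{t-1}})\,\chi(\mu_{j_1+p},\mu_{j_t})=0.$$
\end{Lem}

\begin{proof}
We have $Q(z)^j=\nu^{-j\rho}T_{jp}(z)\cdots T_1(z)$, and $T_i(0)$ is the action of $L_i$ on $V$. So $Q(0)$ is nilpotent by Proposition \ref{criterion}. Since $Q(0)-\nu^{-\rho}$ has rank at most $p$, we get (1). Expanding $\tr Q(0)=0$ gives (5). The maps $T_i(-1)$ are reflections, which gives (4). If $\nu v=z^{-1}v$, then $B_z(-,v)=0$, so $Q(z)v=z^\rho v$. This proves (3).

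For (2), a direct calculation using $\chi(\mu_i,\mu_i)=1$ shows that $\det T_i(z)=z$ and
$$B_z(T_i(z^{-1})v,T_i(z)v')=B_z(v,v').$$
The map $\nu$ preserves $B_z$ and has determinant $1$, and $B_z$ is non-degenerate over $\mathbb{Q}(z)$. So $\det Q(z)=z^p$, and $Q(z^{-1})$ is conjugate to the inverse transpose of $Q(z)$. This gives the symmetry of the coefficients.

By (1), $a_{k,0}=0$ for $k>0$. In view of the symmetry, it remains to show that $a_{k,i}\neq0$ implies $i\leq k/w$. If $M_a,\dots,M_b$ is exceptional, then $B_z(\mu_j,\mu_i)$ is independent of $z$ for $a\leq i<j\leq b$. Expanding the product, we see that $T_b(z)\cdots T_a(z)$ has degree at most one in $z$. By Lemma \ref{window}(2), $Q(z)^j$ has degree at most $j/w+1$. Regard the eigenvalues of $Q(z)$ as Puiseux series in $z^{-1}$. Their $j$-th powers have degree at most $j/w+1$ for all $j$, so the eigenvalues have degree at most $1/w$. Their $k$-th elementary symmetric function therefore has degree at most $k/w$.
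\end{proof}

For $p=1$ we obtain $f=x^\ell+(-1)^\ell z$, and this uses only the nilpotency of $Q(0)$. By (3), it follows that
\begin{equation}\label{ptwo}
p\geq2,\quad\mbox{unless }\Delta=E_7\mbox{ and }\rho=4.
\end{equation}

\subsection{The upper bound}

Suppose, contrary to (U), that $\cM$ is resolving and $w>R$. By Lemma \ref{window}, we have $p<\ell/R$. Moreover, if $\cM$ meets the orbit of $t$, then $j\rho\in N_t$ for all integers $j$ with $1\leq j\leq R$. In Lemma \ref{poly}(2) we have $i<k/R$ and $p-i<(\ell-k)/R$. We derive a contradiction in each type.

\begin{proof}[{\bf Proof of Theorem \ref{theo-E}, assertion (U) for $E_6$}]
We have $R=1$ for $\rho=0,1,4,9$; $R=2$ for $\rho=2,8$; and $R=3$ for $\rho=3,7,11$. In these cases $R\rho$ lies in no $N_t$. Three cases remain.

If $\rho=6$, then $R=3/2$. The eigenvalue $-1$ of $\nu^6$ has multiplicity $4$, contrary to $p<4$.

If $\rho=5$, then $R=2$, so $p=2$ and $f=x^6+ax^3z+z^2$. By Lemma \ref{poly}(3), $y=z^{14}$ satisfies $y^2+ay+1=0$ whenever $z$ has order $12$ or $6$. This gives both $a=-1$ and $a=1$.

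If $\rho=10$, then $R=3/2$ and $p\in\{2,3\}$. Let $z$ have order $12$ and put $x=z^{10}$. For $p=2$, we have $f=x^6+z(ax^4+bx^3+ax^2)+z^2$, and $f/(x^3z)=\pm\sqrt3+a+b\neq0$. For $p=3$, we have $f=x^6+a(x^4z+x^2z^2)+z^3$. Then the primitive $12$-th root of unity $x^2/z=z^7$ would be a root of a rational cubic.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo-E}, assertion (U) for $E_7$}]
For $\rho=0,1$, no $N_t$ contains $\rho$. For $\rho=4,8,3$, we have $R=7,\,7/2,\,7/3$. But in these cases $p\geq1,2,3$ respectively, by (\ref{ptwo}) and Lemma \ref{poly}(1).

For $\rho=5$, the family lies in the orbit of $6$. The Gram matrix of the nine classes $\nu^d\gamma$ is the circulant matrix of $1-y^3-y^5+y^8=(1-y^3)(1-y^5)$, which has rank $6$. So $\cM$ does not span $V$.

There remain $\rho=2,7,6$, with $R=2,\,7/4,\,7/6$. Let $z$ have order $9$, and put $S_j=z^j-z^{-j}$. Then $S_1,S_2,S_3$ are linearly independent over $\mathbb{Q}$, and $S_4=S_2-S_1$. Divide the equation $f(z^\rho,z)=0$ by $z^{5(7\rho+p)}$. The terms $(k,i)$ and $(7-k,p-i)$ together contribute $a_{k,i}S_{i+4p-\rho(k+1)}$. Listing one pair $(k,i)$ from each symmetric couple, we get the following equations.
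\begin{center}
\begin{tabular}{c|c|l|l}
\hline
$\rho$ & $p$ & possible $(k,i)$ & equation\\
\hline
$2$ & $2$ & $(3,1)$ & $S_6+aS_1=0$\\
$2$ & $3$ & none & $S_1=0$\\
$7$ & $2$ & $(2,1),(3,1)$ & $S_1+aS_6+bS_8=0$\\
$7$ & $3$ & $(2,1),(3,1)$ & $S_5+aS_1+bS_3=0$\\
$6$ & $5$ & $(2,1),(3,2)$ & $S_5+aS_3+bS_7=0$\\
\hline
\end{tabular}
\end{center}
Only the third has a solution, namely $a=0$, $b=1$. It gives $f(x,-1)=(x^4+1)(x^3-1)$, so $Q(-1)$ has order $24$. However, the Weyl group of $E_7$ contains $-1$ and has no element of order $24$; see \cite{Ca}.

The last case is $\rho=6$ and $p\leq4$. Here $\cM$ lies in the orbit of $1$, so we may take $\mu_i=\nu^{4y_i}\alpha$ with $y_{i+p}\equiv y_i+6\pmod9$. In Lemma \ref{poly}(5) we have $\tr\nu^{-6}=-2$. By (\ref{gvalues}), a non-zero term of the sum equals $(-1)^t$, and comes from $t$ differences in $\{0,1,2\}$ whose sum is $6$ modulo $9$. So $t\geq3$, and there is at most one term with $t=4$. The left hand side of (5) is thus negative.
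\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo-E}, assertion (U) for $E_8$}]
We have $R=1$ for $\rho=0,1,6,10$, and $R=2$ for $\rho=3,5,8$. In these cases $R\rho$ lies in no $N_t$. For $\rho=4,9,14$ we have $R=4$, and $p<2$ contradicts (\ref{ptwo}). There remain $\rho=2,11,13$, with $R=2$ and $p\leq3$, and $\rho=7,12$, with $R=4/3$ and $p\leq5$.

Let $z$ have order $15$, and put $C_j=z^j+z^{-j}$. Then $C_1,C_2,C_4,C_7$ are linearly independent over $\mathbb{Q}$, and
$$C_3=-C_2-C_7,\qquad C_6=-C_1-C_4,\qquad1=-C_5=C_1+C_2+C_4+C_7.$$
Divide $f(z^\rho,z)=0$ by $z^{4\rho+8p}$. The terms $(k,i)$ and $(8-k,p-i)$ together contribute $a_{k,i}C_{\rho(4-k)+i-8p}$, and a central term $(4,p/2)$ contributes a constant. We get the following equations.
\begin{center}
\begin{tabular}{c|c|l|l}
\hline
$\rho$ & $p$ & possible $(k,i)$ & equation\\
\hline
$2$ & $2$ & $(3,1),(4,1)$ & $C_7+aC_2+b=0$\\
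$11$ & $2$ & $(3,1),(4,1)$ & $C_2+aC_4+b=0$\\
$13$ & $2$ & $(3,1),(4,1)$ & $C_6+aC_2+b=0$\\
$2$ & $3$ & $(3,1)$ & $C_1+aC_6=0$\\
$11$ & $3$ & $(3,1)$ & $C_5+aC_3=0$\\
$13$ & $3$ & $(3,1)$ & $C_2+aC_5=0$\\
\hline
$7$ & $2$ & $(2,1),(3,1),(4,1)$ & $C_3+aC_1+bC_7+c=0$\\
$12$ & $2$ & $(2,1),(3,1),(4,1)$ & $C_2+aC_6+bC_3+c=0$\\
$7$ & $5$ & $(2,1),(3,2)$ & $C_3+aC_5+bC_1=0$\\
$12$ & $5$ & $(2,1),(3,2)$ & $C_7+2a+bC_4=0$\\
$7$ & $4$ & $(2,1),(3,1),(3,2),(4,2)$ & $C_4+aC_2+bC_6+cC_7+d=0$\\
$12$ & $4$ & $(2,1),(3,1),(3,2),(4,2)$ & $C_1+aC_7+bC_4+cC_3+d=0$\\
\hline
\end{tabular}
\end{center}
Only the last has a solution, namely $(a,b,c,d)=(0,1,-1,-1)$. It gives $f(1,-1)=-3$, so $Q(-1)$ has a real eigenvalue larger than $1$. This contradicts Lemma \ref{poly}(4). We are left with $p=3$ and $\rho\in\{7,12\}$, and we use Lemma \ref{poly}(5).

Let $\rho=7$. Then $\cM$ lies in the orbit of $1$, and $\tr\nu^{-7}=1$. The only way to write $7$ modulo $15$ as a sum of at most three elements of $\{0,5,9,14\}$ is $9+14+14$. The corresponding term is $-g(9)g(14)^2=1$. So the left hand side of (5) is positive.

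Let $\rho=12$. Then $\tr\nu^{-12}=-2$, so the sum in (5) must equal $2$. The family lies in the orbits of $1$ and $2$. So each $\mu_i$ may be taken to be a $\nu$-translate of $\alpha$ or of $\beta=\alpha-\nu\alpha$, and we say that it has type $\alpha$ or $\beta$. We have
\begin{align*}
\chi(\nu^d\beta,\alpha)&=g(d)-g(d+1),&&\mbox{equal to $\pm1$ for }d=0,4,5,8,9,13\mbox{ and to $0$ otherwise},\\
\chi(\nu^d\alpha,\beta)&=g(d)-g(d-1),&&\mbox{equal to $\pm1$ for }d=1,5,6,9,10,14\mbox{ and to $0$ otherwise},\\
\chi(\nu^d\beta,\beta)&=2g(d)-g(d+1)-g(d-1).
\end{align*}
The terms with $t=1$ vanish. A term with $t=2$ vanishes if both members have type $\alpha$. If the types differ, it is non-zero only for a pair $\alpha,\nu^{13}\beta$, up to translation and cyclic order, and then it equals $-1$. For a pair $\beta,\nu^d\beta$, both $d$ and $12-d$ lie in $N_2$ by Lemma \ref{window}(2). So $d\in\{4,8\}$, and the term equals $1$.

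If at most one of $\mu_1,\mu_2,\mu_3$ has type $\beta$, then the term with $t=3$ is at most $1$, and so is the whole sum.

If exactly two have type $\beta$, we may assume that the classes are $\beta,\nu^d\alpha,\nu^{d+d'}\beta$, with $d+d'\in\{4,8\}$ modulo $15$. Suppose that the term with $t=3$ is non-zero. Since also $\chi(\beta,\nu^d\alpha)=0=\chi(\alpha,\nu^{d'}\beta)$, the lists above give $d\in\{1,5,9,14\}$ and $d'\in\{0,4,8,13\}$. But then $d+d'$ is neither $4$ nor $8$. So this term vanishes, and the sum is again at most $1$.

If all three have type $\beta$, the three consecutive differences lie in $\{4,8\}$ and add up to $12$ modulo $15$. So they all equal $4$, and $Q(0)=(\nu^{-4}T_1(0))^3$. Then $\nu^{-4}T_1(0)$ is nilpotent, which the proof of (\ref{ptwo}) excludes.
\end{proof}

Theorems \ref{theo-A}, \ref{theo-D} and \ref{theo-E} together prove Theorem \ref{main}.

\section{Nakayama algebras and trivial extensions}\label{sec-app}

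The self-injective Nakayama algebra $A_{n,m}$ with $n$ simple modules and Loewy length $m\geq2$ has type $(A_{m-1},n/(m-1),1)$. If $m\nmid n$, then $P=2\lceil n/m\rceil$ and $e=m\lceil n/m\rceil-n$ in the notation of Section \ref{sec-A}. This gives the following formula, which for $m\geq n$ is equivalent to the main result of \cite{HY2}.

\begin{Koro}
For all $n\geq1$ and $m\geq2$,
$$\rigdim A_{n,m}=\begin{cases}
\dfrac{2n}{m}+1,& m\mid n;\\[3mm]
\left\lfloor\dfrac{2(m-1)\lceil n/m\rceil}{m\lceil n/m\rceil-n}\right\rfloor,& m\nmid n.
\end{cases}$$
\end{Koro}

For $u=s=1$, which includes the trivial extensions of hereditary algebras of Dynkin type, Theorem \ref{main} gives the values $2\ell,5,7,8,9$ in types $A_\ell,D_\ell,E_6,E_7,E_8$. For $E_7$ and $u=9a+5$ it gives $119a+68$, the value found in \cite{HY1}.

\medskip
\noindent{\bf Example.} Let $\Lambda=A_{13,9}$. By \cite[Theorem 4.1]{HY1}, a simple module has rigidity degree $20$, so the bound from indecomposable modules is $\rigdim\Lambda\leq22$. Here $e=5$ and $P=4$, and the true value is $\lfloor4\cdot8/5\rfloor=6$. The construction in Section \ref{sec-A} has $y_0,\dots,y_4=0,-1,-2,-3,-5$, and yields the objects
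$$(-1,0),\quad(-1,7),\quad(6,7),\quad(6,13),\quad(6,14).$$
So the value $6$ is attained by the sum of $\Lambda$, the uniserial modules of lengths $1$ and $8$ with top $S_{12}$, and the uniserial modules of lengths $1$, $7$ and $8$ with top $S_6$.

\end{document}
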